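# A minimum-principle proof of the scaling limit for sublinear preferential attachment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choi, Sethuraman and Venkataramani proved a functional law of large numbers for the degree counts of sublinear preferential attachment graphs and urns. The main difficulty is to show that an infinite system of rate equations has a unique solution and to identify its asymptotics. They do this with the spectral theory of quasi-compact positive semigroups. We give a short elementary proof of their results under the same hypotheses. The spectral theory is replaced by the fact that a function cannot have positive derivative at a positive time at which it attains its running minimum.

## 1. Introduction

### The models

Fix weights $w_1,w_2,\ldots>0$ satisfying

$$w_k/k\to0, \tag{SUB}$$

and put $W=\sup_k w_k/k$. The weights need not be monotone or bounded away from zero.

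A configuration is a finite nonempty set of objects (vertices or urns). Each object has a positive integer *size* (its degree, or its number of balls). To *draw* an object is to choose one at random, with an object of size $k$ having probability proportional to $w_k$. One step of each model is as follows.

* **Graph model** ($0<p\le1$, $q=2-p$). With probability $p$, draw a vertex and join it to a new vertex. Otherwise draw two vertices independently and join them. A loop adds 2 to the degree.
* **Urn model** ($0<p<1$, $q=1-p$). With probability $p$, add a new urn holding one ball. Otherwise draw an urn and add a ball to it.

In both models, $q$ is the expected number of draws in a step.

For each $n\ge1$, run the model from a given configuration, which may depend on $n$. The runs may be coupled in any way. Let $Z^n_k(j)$ be the number of objects of size $k$ after $j$ steps of run $n$. Put $X_k^n(j/n)=Z^n_k(j)/n$, and extend $X^n_k$ to $[0,\infty)$ by linear interpolation. The assumption on the initial configurations is

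$$X^n_k(0)\to c_k\ \text{ for each }k,\qquad \tilde c:=\sup_n\sum_{k\ge1}kX^n_k(0)<\infty. \tag{LIM}$$

By Fatou's lemma, $\sum_k kc_k<\infty$. Write $c=\sum_k c_k$. The initial condition is called *small* if $c=0$ and *large* if $c>0$.

### The theorems

The rate equations are

$$\varphi_k(t)=c_k+\int_0^t\big(f_{k-1}(u)-f_k(u)\big)\,du\qquad(k\ge1,\ t\ge0), \tag{1}$$

where

$$f_0=p,\qquad f_k=\frac{qw_k\varphi_k}{T}\quad(k\ge1),\qquad T=\sum_{k\ge1}w_k\varphi_k .$$

A *solution* is a sequence of nonnegative continuous functions $\varphi_k$ such that $0<T<\infty$ almost everywhere and (1) holds. No moment bound is assumed. When $c=0$, the system is singular at $t=0$.

For $s\ge0$ define

$$A_0(s)=p,\qquad A_k(s)=p\prod_{i=1}^k\frac{qw_i}{s+qw_i}\quad(k\ge1).$$

**Theorem A.** *Assume (SUB). Let $p,q>0$ be arbitrary, and let $c_k\ge0$ with $\sum_k kc_k<\infty$. The equation $\sum_{k\ge1}A_k(s)=q$ has a unique root $s^*>0$. Put $a_k=A_{k-1}(s^*)-A_k(s^*)$.*

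*Then (1) has exactly one solution. If $c=0$, it is $\varphi_k(t)=a_kt$. If $c>0$, it satisfies $\varphi_k(t)/t\to a_k$ as $t\to\infty$, for every $k$.*

**Theorem B.** *In either model, assume (SUB) and (LIM), and let $\varphi$ be the solution of (1). Almost surely, $X_k^n\to\varphi_k$ uniformly on compact subsets of $[0,\infty)$, for every $k$.*

These are Theorems 2.1 and 2.3 of Choi, Sethuraman and Venkataramani [CSV], in the arXiv numbering. Their $p_0,q_0$ are our $p,q$, and their function $F_{p_0,q_0}$ is $q^{-1}\sum_{k\ge1}A_k$.

Taking all runs to be one process with a fixed initial configuration gives $Z_k(n)/n\to a_k$ almost surely. For urns, this is the convergence left open by Chung, Handjani and Jungreis [CHJ].

### Previous proofs

The only proof I know of the full statements is that of [CSV]. It deduces Theorem B from Theorem A by compactness. For Theorem A, it changes time to obtain a linear system on a weighted $\ell^1$ space, and analyses that system in twelve propositions and lemmas. These use:

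* generation and growth theorems for Kolmogorov semigroups;
* quasi-compactness and the resulting spectral decomposition;
* Perron–Frobenius theorems and a positive adjoint eigenvector;
* simultaneous Diophantine approximation, to exclude oscillating solutions when $c=0$.

Other methods cover the tree case, which is the graph model with $p=1$. Krapivsky and Redner [KR] found the limit from the rate equations. Rudas, Tóth and Valkó [RTV] proved convergence from a fixed initial tree, for a larger class of weights, using limit theorems for general branching processes. Banerjee, Bhamidi and Carmichael [BBC] used branching processes for trees whose attachment rule changes at a macroscopic time, which is a kind of large initial condition.

Recently Ben-Hamou, Broutin and Cazaux [BHBC] used stochastic approximation and a coupling of nonlinear Markov processes to study trees with two vertex types. Their one-type theorem covers $w_k=k^\gamma$ under a condition on $\gamma$ that they verify for $0\le\gamma\le\ln2/\ln3$.

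### What is new

The contribution is a new proof of Theorem A. Let $N_k=\sum_{i>k}\varphi_i$. For any constant $\beta$, the functions $\beta N_k-TN_k'$ satisfy the same differential equations as the $N_k$, and therefore obey a minimum principle. We take $\beta$ to be the supremum, or the upper limit, of $T(t)/t$. The minimum principle then gives one inequality for each $k$, and the known growth of the total size forces all of them to be equalities.

This one argument (Section 3) gives the existence of $s^*$, uniqueness at the singular initial condition, and the long-time limit. Uniqueness for $c>0$ reduces to summing a geometric series (Section 4). Tail sums also shorten the probabilistic part (Section 5), where one estimate replaces the tables of transition probabilities in [CSV].

No operator theory, renewal theorem or branching process is used. Beyond calculus and basic integration, we need only the Arzelà–Ascoli theorem, the Borel–Cantelli lemma and the Azuma–Hoeffding inequality.

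The truncation in Lemma 1, the time change in Section 4 and the compactness scheme in Section 5 follow [CSV]. Passing to the limit along times that approach an upper limit is a classical device, used by Erdős, Feller and Pollard [EFP] for the renewal theorem. Dereich and Ortgiese [DO] also control a normalising constant directly, in models with fitness, by a different bootstrapping argument.

## 2. Tail sums

We use (SUB) only through $W<\infty$ and the following lemma.

**Lemma 1.** *Suppose that $0\le x_i^n\to x_i$ as $n\to\infty$ for each $i$, and that $\sum_i ix^n_i\le C$ for all $n$. Then*

$$\sum_i w_ix_i^n\to\sum_i w_ix_i<\infty,\qquad \sum_{i>k}x_i^n\to\sum_{i>k}x_i<\infty\quad(k\ge0).$$

*Proof.* By Fatou's lemma, $\sum_i ix_i\le C$ as well. So the terms with $i>L$ contribute at most $C\sup_{i>L}w_i/i$ to each weighted sum, and at most $C/L$ to each unweighted sum. Let $n\to\infty$ and then $L\to\infty$. ∎

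In the rest of this section and in Sections 3 and 4, we assume the hypotheses of Theorem A and let $\varphi$ be any solution of (1). Define

$$N_k(t)=\sum_{i>k}c_i+\int_0^tf_k(u)\,du\quad(k\ge0),\qquad b=\sum_{i\ge1}(i-1)c_i .$$

Since $f_0=p$ and $\sum_{k\ge1}f_k=q$ almost everywhere,

$$N_0(t)=c+pt,\qquad \sum_{k\ge1}N_k(t)=b+qt. \tag{2}$$

In particular, $N_k(t)\to0$ as $k\to\infty$. Equation (1) says that $\varphi_k=N_{k-1}-N_k$. Hence

$$N_k=\sum_{i>k}\varphi_i,\qquad \sum_{k\ge1}k\varphi_k(t)=\sum_{k\ge0}N_k(t)=b+c+(p+q)t. \tag{3}$$

By (3) and Lemma 1, $T$ is continuous on $[0,\infty)$, and

$$T(t)\le W\big(b+c+(p+q)t\big). \tag{4}$$

Whenever $c+pt>0$, some $\varphi_k(t)$ is positive, so $T(t)>0$. At these times every $N_k$ is continuously differentiable, and

$$TN_k'=qw_k\varphi_k=qw_k(N_{k-1}-N_k)\qquad(k\ge1). \tag{5}$$

## 3. Identification of the limit

**Proposition 2.** *The root $s^*$ exists and is unique. If $c=0$, then $\varphi_k(t)=a_kt$ for all $t$. If $c>0$, then $\varphi_k(t)/t\to a_k$ as $t\to\infty$.*

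*Proof.* Put

$$\beta=\sup_{t>0}\frac{T(t)}t\quad\text{if }c=0,\qquad\qquad \beta=\limsup_{t\to\infty}\frac{T(t)}t\quad\text{if }c>0.$$

Note that $c=0$ implies $b=0$. So in both cases $0\le\beta<\infty$, by (4).

**Step 1: the minimum principle.** Define continuous functions on $[0,\infty)$ by

$$y_0=\beta N_0-pT,\qquad y_k=\beta N_k-qw_k(N_{k-1}-N_k)\quad(k\ge1).$$

On $(0,\infty)$ we have $y_k=\beta N_k-TN_k'$ for every $k\ge0$. For $k\ge1$, differentiate the definition of $y_k$ and use (5):

$$
\begin{aligned}
Ty_k'&=\beta\, TN_k'-qw_k\big(TN_{k-1}'-TN_k'\big)\\
&=qw_k\big(\beta N_{k-1}-\beta N_k-TN_{k-1}'+TN_k'\big)\\
&=qw_k(y_{k-1}-y_k).
\end{aligned}
$$

No derivative of $T$ is needed here.

Let $m_k(t)=\min_{[0,t]}y_k$. If $k\ge1$ and this minimum is attained at some $u>0$, then $y_k'(u)\le0$, so $y_k(u)\ge y_{k-1}(u)$. Therefore

$$m_k(t)\ge\min\{y_k(0),\,m_{k-1}(t)\}\qquad(k\ge1). \tag{6}$$

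By (2), $y_0(t)=\beta c+p\,(\beta t-T(t))$. We apply (6) inductively in each case.

* If $c=0$, then $y_0\ge0$ and every $y_k(0)=0$. So $y_k\ge0$ for all $k$.
* If $c>0$, then for each $\varepsilon>0$ there is a constant $C_\varepsilon$ with $y_0(t)\ge-\varepsilon t-C_\varepsilon$ for all $t\ge0$. Thus $\liminf_{t\to\infty}m_0(t)/t\ge0$. The same then holds for every $m_k$, and so $\liminf_{t\to\infty}y_k(t)/t\ge0$ for all $k$.

**Step 2: inequalities for limit points.** Call a sequence of times $t_n>0$ *admissible* if $c=0$ or $t_n\to\infty$. In either case $(b+c)/t_n\to0$. Call $x=(x_k)_{k\ge1}$ a *profile* if $\varphi_k(t_n)/t_n\to x_k$ for all $k$ along some admissible sequence. By (3) and a diagonal argument, every admissible sequence has a subsequence that yields a profile.

Given a profile $x$, put $\nu_k=\sum_{i>k}x_i$. By (3) and Lemma 1,

$$N_k(t_n)/t_n\to\nu_k,\qquad T(t_n)/t_n\to\sum_kw_kx_k.$$

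From (2), Fatou's lemma and Step 1 we obtain

$$\nu_0=p,\qquad \sum_{k\ge1}\nu_k\le q,\qquad qw_kx_k\le\beta\nu_k\quad(k\ge1). \tag{7}$$

Since $x_k=\nu_{k-1}-\nu_k$, the last inequality is equivalent to

$$\nu_k\ge\frac{qw_k}{\beta+qw_k}\,\nu_{k-1}. \tag{8}$$

**Step 3: $\beta=s^*$.** Choose an admissible sequence with $T(t_n)/t_n\to\beta$, and pass to a subsequence that yields a profile $x$. Then $\beta=\sum_kw_kx_k$, which is positive because $\sum_kx_k=p$. By (7),

$$q\beta=\sum_{k\ge1}qw_kx_k\le\beta\sum_{k\ge1}\nu_k\le q\beta .$$

So for this profile, equality holds throughout (7) and (8). Hence $\nu_k=A_k(\beta)$ for all $k$, and

$$\sum_{k\ge1}A_k(\beta)=q. \tag{9}$$

Each $A_k(s)$ with $k\ge1$ is strictly decreasing in $s$, so there is no other root. Thus $s^*=\beta$.

**Step 4: there is only one profile.** For an arbitrary profile $x$, (8) and $\nu_0=p$ give $\nu_k\ge A_k(\beta)$ for all $k$. But (7) and (9) give

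$$\sum_{k\ge1}\nu_k\le q=\sum_{k\ge1}A_k(\beta).$$

Hence $\nu_k=A_k(\beta)$ for all $k$, that is, $x_k=a_k$.

If $c=0$, every constant sequence $t_n=t>0$ is admissible, so $\varphi_k(t)=a_kt$. If $c>0$, every sequence $t_n\to\infty$ has a subsequence along which $\varphi_k(t_n)/t_n\to a_k$, so $\varphi_k(t)/t\to a_k$. ∎

## 4. Uniqueness for large initial conditions

**Proposition 3.** *If $c>0$, then (1) has at most one solution.*

*Proof.* Here $T$ is continuous and positive on all of $[0,\infty)$. By (4), the map $t\mapsto\int_0^tdu/T(u)$ is an increasing bijection of $[0,\infty)$. Its inverse $\tau$ satisfies $\tau'=T\circ\tau$. By (5) and (2), the functions $U_k=N_k\circ\tau$ satisfy

$$U_k'=qw_k(U_{k-1}-U_k)\quad(k\ge1),\qquad U_0=c+p\tau,\qquad\sum_{k\ge1}U_k=b+q\tau .$$

Take two solutions, each with its own time change, and let $\Delta_k$ be the difference of their functions $U_k$. Then $\Delta_k(0)=0$ for all $k$, and

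$$\Delta_k'=qw_k(\Delta_{k-1}-\Delta_k)\quad(k\ge1),\qquad \Delta_0=\frac pq\sum_{k\ge1}\Delta_k. \tag{10}$$

Solving the first equation and using $w_k\le Wk$ gives

$$|\Delta_k(s)|=\Big|qw_k\int_0^se^{-qw_k(s-r)}\Delta_{k-1}(r)\,dr\Big|\le qWk\int_0^s|\Delta_{k-1}(r)|\,dr .$$

Fix $h>0$ so small that $\frac pq\sum_{k\ge1}(qWh)^k\le\frac12$, and let $D=\max_{[0,h]}|\Delta_0|$. By induction on $k$,

$$|\Delta_k(s)|\le D\,(qWs)^k\qquad(0\le s\le h).$$

The second equation in (10) now gives $D\le D/2$. So every $\Delta_k$ vanishes on $[0,h]$.

The system (10) is autonomous, so the argument repeats on $[h,2h]$, $[2h,3h]$, and so on. The two solutions therefore have the same functions $U_k$. They then have the same $\tau=(U_0-c)/p$, hence the same $N_k$ and the same $\varphi_k$. ∎

## 5. The random processes

This section does not use Sections 3 and 4.

**Proposition 4.** *In either model, assume (SUB) and (LIM). Almost surely, every subsequence of $(X^n)$ has a further subsequence that converges to a solution of (1), uniformly on compact sets in each coordinate.*

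*Proof.* **The drift.** Put

$$R^n_k(j)=\sum_{i>k}Z_i^n(j)\quad(k\ge0),\qquad S^n(j)=\sum_{i\ge1}w_iZ_i^n(j).$$

The increment $R^n_k(j+1)-R^n_k(j)$ lies in $\{0,1,2\}$. Let $\rho^n_k(j)\in[0,2]$ be its conditional mean given the first $j$ steps of run $n$. Clearly $\rho_0^n(j)=p$.

For $k\ge1$, the increment equals the number of draws in that step that return an object of size $k$. The only exception is a loop at a vertex of degree $k-1$ or $k$, in which case the two numbers differ by 1. The exception has conditional probability at most

$$\sum_{i\le k}Z^n_i(j)\Big(\frac{w_i}{S^n(j)}\Big)^2\le\frac{\max_{i\le k}w_i}{S^n(j)}.$$

Thus, in both models,

$$\Big|\rho_k^n(j)-\frac{qw_kZ^n_k(j)}{S^n(j)}\Big|\le\frac{\max_{i\le k}w_i}{S^n(j)}\qquad(k\ge1). \tag{11}$$

**The noise.** The martingale

$$M_k^n(j)=R^n_k(j)-R^n_k(0)-\sum_{i=0}^{j-1}\rho^n_k(i)$$

has increments bounded by 2 in absolute value. The Azuma–Hoeffding inequality [Az] therefore gives $\mathbb P(|M_k^n(j)|\ge\lambda)\le2e^{-\lambda^2/(8j)}$ for $\lambda>0$ and $j\ge1$. So for every integer $L\ge1$,

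$$\mathbb P\Big(\max_{j\le Ln}|M^n_k(j)|\ge n^{2/3}\Big)\le2Ln\,e^{-n^{1/3}/(8L)}.$$

This is summable in $n$. By the Borel–Cantelli lemma, almost surely $M_k^n(\lfloor nt\rfloor)/n\to0$ for all $k\ge0$ and all $t\ge0$. Fix an outcome for which this holds.

**The limit.** Since $Z^n_k=R^n_{k-1}-R^n_k$, each $X_k^n$ is 2-Lipschitz. Also $X^n_k(0)\to c_k$. By the Arzelà–Ascoli theorem and a diagonal argument, any subsequence has a further subsequence along which every $X_k^n$ converges uniformly on compact sets to a continuous function $\varphi_k\ge0$. All limits below are taken along this subsequence.

The total size grows by at most 2 per step, so $\sum_kkZ_k^n(\lfloor nt\rfloor)/n\le\tilde c+2t$. By Lemma 1, for every $t\ge0$,

$$\frac{R^n_k(\lfloor nt\rfloor)}n\to\sum_{i>k}\varphi_i(t),\qquad \frac{S^n(\lfloor nt\rfloor)}n\to T(t):=\sum_iw_i\varphi_i(t)<\infty .$$

Divide the definition of $M_k^n(\lfloor nt\rfloor)$ by $n$ and write the sum as an integral, with an error of at most $2/n$. This gives

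$$\sum_{i>k}\varphi_i(t)-\sum_{i>k}c_i=\lim_n\int_0^t\rho^n_k(\lfloor nu\rfloor)\,du\qquad(k\ge0). \tag{12}$$

For $k=0$, this says that $\sum_i\varphi_i(t)=c+pt$, so $T(t)>0$ for $t>0$. Then (11) shows that $\rho_k^n(\lfloor nu\rfloor)\to f_k(u)$ for every $u>0$. By bounded convergence, the right side of (12) equals $\int_0^tf_k(u)\,du$. Subtracting (12) for $k$ from (12) for $k-1$ gives (1). ∎

## 6. Proofs of the theorems

*Proof of Theorem A.* For existence, consider the urn model with parameter $p/(p+q)$, started from

$$Z^n_k(0)=\lfloor nc_k\rfloor+\mathbf 1_{\{k=1\}}.$$

These configurations are finite and nonempty, and they satisfy (LIM). Proposition 4 provides a solution $\hat\varphi$ of (1) with parameters $p/(p+q)$ and $q/(p+q)$. Then $\varphi(t)=\hat\varphi((p+q)t)$ is a solution with parameters $p$ and $q$.

Proposition 2 gives the root $s^*$ and the stated behaviour of every solution. In particular, it gives uniqueness when $c=0$. Proposition 3 gives uniqueness when $c>0$. ∎

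*Proof of Theorem B.* By Proposition 4 and Theorem A, almost surely every subsequence of $(X^n)$ has a further subsequence converging to the unique solution $\varphi$. Hence the whole sequence converges to $\varphi$, uniformly on compact sets in each coordinate. ∎
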